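# Unfolding Place/Transition Systems under the Collective Token Interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unfolding of a safe Petri net has one branch for each run. Its standard extension to nets with several tokens per place tells the tokens apart, and so branches even where the net has no choice to make. Van Glabbeek, Goltz and Schicke-Uffmann asked whether there is an unfolding with one branch for each BD-process instead. We answer this question for countable nets. Every structural conflict net and every conflict-free net has such an unfolding, but a net with four transitions has none. We characterise the nets that have one, and show that the property is undecidable even for bounded nets. One bounded net has an unfolding but no computable one. Finally, we show that every net has an unfolding if silent transitions are allowed.

## 1 Introduction

This paper is about unfolding a Petri net without giving an identity to its tokens. We determine when this can be done, and thereby answer the question with which van Glabbeek, Goltz and Schicke-Uffmann close [GGS21].

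The unfolding of Nielsen, Plotkin and Winskel [NPW81] collects all runs of a safe net in a single net, in which each transition fires at most once. Runs appear as branches, and choices as the points where branches separate. Engelfriet [Eng91] and Meseguer, Montanari and Sassone [MMS97] carried the construction over to place/transition systems. Their branches are the processes of Goltz and Reisig [GR83], which record which token each firing has taken. A net without any conflict may have many maximal such processes [Gol86], and then its unfolding branches. Later work treats the tokens up to symmetry, or names them explicitly [HW08, LP26].

Under the *collective token interpretation* the tokens in a place are indistinguishable. Accordingly, Best and Devillers [BD87] identify processes that differ only in the choice of tokens. The resulting classes are called *BD-processes*. In [GGS21] they are shown to be adequate for *structural conflict nets*, where transitions with a common preplace never fire together: such a net has a largest BD-process iff it is conflict-free. The question left open there is whether a net can be unfolded so that it has one branch for each BD-process.

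Several event-based semantics come close. Hoogers, Kleijn and Thiagarajan [HKT96] filter out self-concurrency and represent a net by a local event structure, whose events are classes of transition occurrences. Morin and Rozoy [MR99] compare several such representations and derive a behaviour-preserving unfolding. Van Glabbeek and Plotkin [GP09] relate nets to configuration structures by way of nets in which each transition fires at most once. Baldan et al. [BBC+18] unfold nets with persistent places into event structures with disjunctive causes. For higher-dimensional automata, Fahrenberg et al. [FJTZ18] give examples whose unfolding does not embed in a cube of events. To our knowledge, none of this work decides whether branches can be made to match BD-processes.

Our answer has four parts.

1. **Yes for the classes studied so far.** Every structural conflict net and every conflict-free net has an unfolding. It is unbranched exactly when the net is conflict-free (Theorem 1).
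2. **No in general.** A net with four transitions and at most two tokens per place has no unfolding. The proof applies to any model in which a branch is a set of events (Theorem 2).
3. **The boundary is undecidable.** We characterise the nets that have an unfolding (Theorem 3). The property is undecidable for finite bounded nets (Theorem 4), and one such net has an unfolding but no computable one (Theorem 5).
4. **Yes for all nets, with silent transitions.** If the unfolding may contain unobservable transitions, it always exists, and for finite nets it can be computed (Theorem 6).

The question in [GGS21] does not fix a definition of unfolding. We therefore give a strong one and a weak one. Part 1 holds for the strong one, part 2 for the weak one, and undecidability for every notion in between.

Section 2 recalls nets and conflicts, and Section 3 defines BD-processes and unfoldings. Sections 4 and 5 contain parts 1 and 2. Section 6 gives the characterisation, Section 7 the undecidability results, and Section 8 the construction with silent transitions.

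## 2 Place/transition systems

We use the nets of [GGS21], and assume throughout that they are countable.

**Definition 1.** A *generalised net* is a tuple $N=(S,T,F,M_0)$, with disjoint countable sets $S$ of *places* and $T$ of *transitions*, arc weights $F:(S\times T)\cup(T\times S)\to\mathbb N$, and an *initial marking* $M_0\in\mathbb N^S$. The multisets ${}^\bullet t=F(\cdot,t)$ and $t^\bullet=F(t,\cdot)$ are the *preset* and *postset* of $t$. Presets must be non-empty. $N$ is a *net* if all presets and postsets are finite.

Presets and postsets extend additively to multisets of transitions. A finite non-empty multiset $G$ of transitions is a *step* at a marking $M$ if ${}^\bullet G\le M$. Firing it yields $M-{}^\bullet G+G^\bullet$.

A *firing sequence* is a finite word of transitions that can be fired one by one from $M_0$. A step *after* $\sigma$ is a step at the marking that $\sigma$ reaches. An *execution* is a finite or infinite word all of whose finite prefixes are firing sequences. A firing sequence is *terminating* if it cannot be extended. A finite net is *bounded* if it has finitely many reachable markings.

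**Definition 2.** Let $t\ne u$ be transitions.

- They are *concurrent* if $\{t,u\}$ is a step at some reachable marking.
- They are *in conflict* at $M$ if both are enabled at $M$ but $\{t,u\}$ is not a step there.
- $N$ is *binary-conflict-free* if no two transitions are in conflict at a reachable marking.
- $N$ is a *structural conflict net* if ${}^\bullet t$ and ${}^\bullet u$ are disjoint whenever $\{t,u\}$ is a step at a reachable marking. Here the case $t=u$ is included.

A net that is conflict-free in the sense of [Gol86] is binary-conflict-free. For structural conflict nets the two notions agree [GGS21, Sect. 4].

## 3 Processes and unfoldings of place/transition systems

### 3.1 BD-processes

We work with the description of BD-processes by firing sequences.

**Definition 3.** Let $\equiv$ be the least equivalence on firing sequences such that $\sigma tu\rho\equiv\sigma ut\rho$ whenever $\{t,u\}$ is a step after $\sigma$. Let $\mathcal D$ be the set of its classes $[\sigma]$. Put $[\sigma]\le[\rho]$ if $\sigma\mu\equiv\rho$ for some $\mu$. For an execution $\sigma$ let
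$$BD(\sigma)=\{d\in\mathcal D \mid d\le[\sigma'] \text{ for some finite prefix }\sigma'\text{ of }\sigma\}.$$

We rely on two known results. First, linearisation induces an order isomorphism from the swapping classes of finite Goltz–Reisig processes to $(\mathcal D,\le)$ [BD87; GGS11a, Sect. 5]. Second, a BD-process is determined by its finite approximations, and BD-processes are ordered by inclusion of their sets of approximations [GGS21, Prop. 1].

Such a set is downward closed and directed. Since $\mathcal D$ is countable, it has a cofinal chain, and so equals $BD(\sigma)$ for some execution $\sigma$. Conversely, $BD(\sigma)$ is the set of approximations of the process obtained by firing $\sigma$ with any choice of tokens. We therefore identify the *BD-processes* of $N$ with the sets $BD(\sigma)$, ordered by inclusion. For finite $\sigma$ and $\rho$ we have $BD(\sigma)=BD(\rho)$ iff $\sigma\equiv\rho$.

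### 3.2 Unfoldings

**Definition 4.** An *occurrence net* is a generalised net in which no firing sequence contains a transition twice. It is *finitary* if it is a net. For an execution $\alpha$, let $\|\alpha\|$ be the set of transitions in $\alpha$. These sets are the *branches*.

This follows the 1-occurrence nets of [GP09]. In an occurrence net, the marking after $\alpha$ depends only on $\|\alpha\|$.

**Definition 5.** Let $U$ be an occurrence net, and let $\ell$ label its transitions by transitions of $N$. Then $(U,\ell)$ is an *unfolding* of $N$ if:

- **(U1)** For each firing sequence $\alpha$ of $U$, the word $\ell(\alpha)$ is a firing sequence of $N$, and $\ell$ maps the steps after $\alpha$ bijectively onto those steps after $\ell(\alpha)$ that are sets.
- **(U2)** For all executions $\alpha,\beta$ of $U$: $\|\alpha\|=\|\beta\|$ iff $BD(\ell(\alpha))=BD(\ell(\beta))$.

It is a *weak unfolding* if:

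- **(W1)** $\ell$ maps firing sequences to firing sequences, and whenever $t$ is enabled after $\ell(\alpha)$, some transition labelled $t$ is enabled after $\alpha$.
- **(W2)** The equivalence in (U2) holds for terminating $\alpha$ and $\beta$.

We call $\alpha$ a *lift* of $\ell(\alpha)$. By (U1), every execution of $N$ has exactly one lift to an unfolding. So (U2) says that branches correspond bijectively to BD-processes. A weak unfolding need only be bisimilar to $N$, with one branch for each terminating BD-process.

**Remark.** Two features of these definitions are forced.

Self-concurrency cannot be kept. Two transitions with the same label that are enabled together would give two branches for one BD-process.

Nor can we require acyclicity. Consider the transitions
$$a:p_a\to s,\qquad b:p_b\to s',\qquad c:p_c+s\to s',\qquad d:p_d+s'\to s,$$
with one token on each of $p_a,\dots,p_d$. This is a conflict-free structural conflict net, and $acdb\equiv bdca$. The lifts of these two sequences thus use the same four transitions. In the first, the lift of $c$ enables the lift of $d$, and in the second it is the other way round. So the arcs of the unfolding form a cycle.

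**Lemma 1.** Assume (U1). Firing sequences of $U$ satisfy $\alpha\equiv\beta$ iff $\ell(\alpha)\equiv\ell(\beta)$. For executions, $BD(\ell(\alpha))\subseteq BD(\ell(\beta))$ implies $\|\alpha\|\subseteq\|\beta\|$.

*Proof.* A step $\{t,u\}$ of $N$ with $t\neq u$ corresponds to a step $\{e,e'\}$ of $U$. The lifts of $tu$ and $ut$ are then $ee'$ and $e'e$. They reach the same marking, so the rest of the sequence has the same lift in both cases. Hence transpositions in $N$ and in $U$ correspond.

If $[\ell(\alpha)]\le[\ell(\beta)]$, some extension of $\alpha$ is therefore equivalent to $\beta$, and $\|\alpha\|\subseteq\|\beta\|$. For executions, apply this to finite prefixes. ∎

## 4 Structural conflict nets and conflict-free nets have an unfolding

The idea is to leave the tokens of $N$ as they are. We unfold only the order in which competing transitions get their turn.

**Definition 6.** An *arbitration* of $N$ is a family $(C_i)_{i\in I}$ of non-empty sets of transitions, called *arbiters*, such that:

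- **(A1)** For each $t$, the set $I(t)=\{i\mid t\in C_i\}$ is finite and non-empty.
- **(A2)** No arbiter contains two concurrent transitions.
- **(A3)** Any two transitions that are in conflict at some reachable marking lie in a common arbiter.

A structural conflict net has an arbitration: for each place that has consumers, take the set of these consumers. A binary-conflict-free net has one as well: take the singletons. A finite net has one iff no two transitions are concurrent at one reachable marking and in conflict at another.

Given a family satisfying (A1) and (A2), we generate *conditions* and *events* by two rules.

- For each $i\in I$, the pair $(i,\bot)$ is a condition of *sort* $i$.
- If $t\in T$ and $B$ consists of one condition of sort $i$ for each $i\in I(t)$, then $e=(t,B)$ is an event with $\ell(e)=t$. For each $i\in I(t)$, the pair $(i,e)$ is a condition of sort $i$.

The net $U$ has as places the conditions and the places of $N$. Its transitions are the events, with
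$${}^\bullet e={}^\bullet t+B,\qquad e^\bullet=t^\bullet+\{(i,e)\mid i\in I(t)\}.$$
Its initial marking is $M_0$ together with one token on each $(i,\bot)$. Events that can never fire are deleted.

**Lemma 2.** Under (A1) and (A2), $U$ is a finitary occurrence net satisfying (U1).

*Proof.* By induction on the generation, each condition receives at most one token during a firing sequence, counting the initial marking. So each event fires at most once.

The marking after $\alpha$ consists of the marking of $N$ after $\ell(\alpha)$ and one token on exactly one condition of each sort. Hence each enabled $t$ is the label of exactly one enabled event. The members of a set that is a step of $N$ are pairwise concurrent. By (A2) their events use disjoint conditions, so these events form a step. Conversely, a step of $U$ projects to a step of $N$. The projection is a set, because two firings with the same label would need the same token. ∎

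The next lemma is a form of Keller's confluence theorem [Kel75]. We write $\beta\setminus\alpha$ for $\beta$ with the letters of $\alpha$ deleted.

**Lemma 3.** Let $Z$ be a set of transitions of an occurrence net, no two of which are in conflict at a reachable marking. Let $\gamma\alpha$ and $\gamma\beta$ be firing sequences with $\alpha,\beta\in Z^*$. Then $\gamma\alpha(\beta\setminus\alpha)$ and $\gamma\beta(\alpha\setminus\beta)$ are equivalent firing sequences.

*Proof.* We use induction on the length of $\alpha$, the empty word being trivial. Let $\alpha=e\alpha'$. While $\beta$ is fired, and until $e$ itself occurs, $e$ forms a step with the next letter and so stays enabled. Moving $e$ across these letters gives $\gamma e(\beta\setminus e)\equiv\gamma\beta(e\setminus\beta)$.

Now apply the induction hypothesis to $\gamma e$, $\alpha'$ and $\beta\setminus e$. Since $e$ does not occur in $\alpha'$,
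$$\gamma e\alpha'(\beta\setminus\alpha)\;\equiv\;\gamma e(\beta\setminus e)(\alpha'\setminus\beta)\;\equiv\;\gamma\beta(e\setminus\beta)(\alpha'\setminus\beta)\;=\;\gamma\beta(\alpha\setminus\beta).\qquad∎$$

**Theorem 1.** Let $N$ have an arbitration. Then $(U,\ell)$ is a finitary unfolding of $N$. Moreover:

(a) The branches of $U$, ordered by inclusion, are isomorphic to the BD-processes of $N$.

(b) $N$ is binary-conflict-free iff $U$ has a largest branch iff no condition of $U$ has two consumers.

*Proof.* Write $e\mathbin\#e'$ if $e\ne e'$ and these events consume a common condition. No branch contains such a pair.

Suppose two distinct events are enabled at a reachable marking and are not related by $\#$. Only one condition of each sort is marked, so their labels lie in no common arbiter. By (A3) the labels form a step, and by (U1) so do the events. Thus Lemma 3 applies to every $\#$-free set $Z$.

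(a) Let $\alpha,\beta$ be firing sequences with $\|\alpha\|\subseteq\|\beta\|$. Lemma 3 with $Z=\|\beta\|$ gives $\alpha(\beta\setminus\alpha)\equiv\beta$, so $[\ell(\alpha)]\le[\ell(\beta)]$. Passing to finite prefixes, $\|\alpha\|\subseteq\|\beta\|$ implies $BD(\ell(\alpha))\subseteq BD(\ell(\beta))$ for all executions. Lemma 1 gives the converse. This proves (a), and with it (U2).

(b) If $N$ is binary-conflict-free, then by (U1) Lemma 3 applies to the set of all events. So any firing sequence can be extended to contain any given event. Enumerating the events yields an execution containing all of them, and hence a largest branch.

A largest branch contains all events, so if there is one, $\#$ is empty. Finally, a conflict of $N$ at a reachable marking gives a pair $e\mathbin\#e'$, by (A3). ∎

Parts (a) and (b) give a common proof, for countable nets, of two known results. One is the main theorem of [GGS21]. The other is that binary-conflict-free nets have a largest BD-process [GGS11b].

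For a safe net one may take as arbiters the sets of transitions adjacent to a place. An event is then a transition together with its causal past, as in [NPW81]. The passage to event structures made there also survives, provided causes may be disjunctive.

An *event structure* with binary conflict [Win89] has a conflict relation $\#$ and a monotone enabling relation $\vdash$. Its *configurations* are the $\#$-free sets $X$ in which every element is the last of a sequence $e_1,\dots,e_n\in X$ with $\{e_1,\dots,e_{j-1}\}\vdash e_j$ for all $j$.

**Corollary 1.** If $N$ has an arbitration, its BD-processes are order-isomorphic to the configurations of an event structure with binary conflict.

*Proof.* Let $Y\vdash e$ if $U$ has a firing sequence $\alpha e$ with $\|\alpha\|\subseteq Y$. Every branch is then a configuration. Conversely, each element of a configuration $X$ occurs in a firing sequence over $X$. Enumerating $X$ and applying Lemma 3 with $Z=X$ shows that $X$ is a branch. ∎

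This is a counterpart for nets of Stark's description of the computations of trace automata as a domain [Sta89].

## 5 A net without an unfolding

Let $N_1$ have four places $p,p_a,p_b,r$, each with one token, and the transitions
$$a:p+p_a\to p,\qquad b:p+p_b\to p,\qquad c:r\to p,\qquad d:r\to\emptyset .$$
So $a$ and $b$ exclude each other until $c$ supplies a second token. This is a resolvable conflict in the sense of [GP09]. The transition $d$ ensures that $c$ will never come.

**Theorem 2.** $N_1$ has no weak unfolding.

*Proof.* The terminating firing sequences are the permutations of $abc$ and of $abd$. Each of $c,d$ forms a step with each of $a,b$ whenever both are enabled. The pair $\{a,b\}$ is a step only after $c$. So there are three terminating BD-processes:

- the six permutations of $abc$;
- $abd\equiv adb\equiv dab$;
- $bad\equiv bda\equiv dba$.

Suppose there is a weak unfolding. By (W1), any lift of a prefix of these sequences extends to a terminating lift of the whole. By (W2), all lifts of permutations of $abc$ have the same branch $\{a^*,b^*,c^*\}$. Every lift of $ab$ or $ba$ extends to one of them, and so consists of $a^*$ and $b^*$.

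Let $X$ and $X'$ be the branches of $[abd]$ and $[bad]$. Both therefore contain $a^*$ and $b^*$. A lift $d^*$ of $d$ extends to a lift of $dab$ and to a lift of $dba$, so it also lies in both. Hence $X=\{a^*,b^*,d^*\}=X'$, contradicting (W2). ∎

**Remark.** The proof does not use that the unfolding is a net. It applies to any transition system whose moves carry labelled events, when a branch is the set of events on a path. This covers event structures, configuration structures, and nets with read or inhibitor arcs.

## 6 The nets that have an unfolding

An *occurrence* is a pair $(\sigma,t)$ such that $\sigma t$ is a firing sequence. An unfolding has to say which occurrences are the same event. As in [HKT96, MR99], two kinds of identification cannot be avoided.

**Definition 7.** A *naming* is a function $\nu$ on occurrences such that:

- **(N1)** $\nu(\sigma,t)=\nu(\rho,t)$ if $\sigma\equiv\rho$.
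- **(N2)** $\nu(\sigma u,t)=\nu(\sigma,t)$ if $t\ne u$ and $\{t,u\}$ is a step after $\sigma$.

For an execution $\sigma=t_1t_2\cdots$, let $\nu(\sigma)$ be the set of the names $\nu(t_1\cdots t_{j-1},t_j)$. The naming is *separating* if $\nu(\sigma)=\nu(\rho)$ implies $BD(\sigma)=BD(\rho)$ for all executions.

A transposition does not change $\nu(\sigma)$. So the converse implication holds for every naming.

Let $\mathit{ev}$ be the finest naming. It maps an occurrence to its class under the equivalence generated by (N1) and (N2). Another naming is $(\sigma,t)\mapsto(t,k)$, where $k$ is the number of $t$'s in $\sigma t$. Hence an $\mathit{ev}$-class determines $t$, and no class occurs twice in an execution.

To turn namings into nets we use a lemma that is needed again in Section 7. Similar constructions appear in [GP09] for configuration structures and in [Zie16] for PV-programs.

A *product* is a countable family of countable directed graphs without loops, its *components*. Each component has an initial vertex. A *state* chooses a vertex in each component, the initial one in all but finitely many.

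A *cell* is a pair $(q,G)$, where $q$ is a state and $G$ is a finite set of edges that start at $q$ and lie in different components. We write $q\cdot G$ for the state reached by taking these edges. The *faces* of $(q,G)$ are the cells $(q\cdot G_1,G_2)$ with $G_1,G_2$ disjoint subsets of $G$.

**Lemma 4.** Let $\mathcal K$ be a set of cells that is closed under faces and contains $(q^0,\emptyset)$, where $q^0$ is the initial state. Then there is a generalised net with these properties:

- Its transitions are the edges, and its firing sequences are paths in the product.
- The marking reached depends only on the state $q$ reached.
- The steps at this marking are the non-empty $G$ with $(q,G)\in\mathcal K$.

If the product is finite, the net is finite, bounded and computable from $\mathcal K$.

*Proof.* Take a place for each vertex, and let one token per component move along the edges. This ensures that steps are cells.

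For each cell $\kappa=(r,H)\notin\mathcal K$ add a place $p_\kappa$. Let $J$ be the set of components without an edge in $H$. Each edge in $H$ consumes and returns one token of $p_\kappa$. For $i\in J$, each edge entering $r_i$ consumes one token, and each edge leaving $r_i$ produces one. The initial marking is chosen so that at a state $q$ the place holds
$$|H|-1+|\{i\in J\mid q_i\ne r_i\}|$$
tokens. This number is finite, and it is non-negative at $q^0$ because $\kappa\neq(q^0,\emptyset)$.

For a cell $(q,G)$, subtracting the demand of $G$ leaves
$$|H\setminus G|+|\{i\in J\mid q_i\ne r_i \text{ and no edge of } G \text{ enters } r_i\}|-1 .$$
This is negative exactly when $\kappa$ is a face of $(q,G)$. So $G$ is a step iff all faces of $(q,G)$ lie in $\mathcal K$, that is, iff $(q,G)\in\mathcal K$. ∎

**Theorem 3.** For every net $N$ the following are equivalent.

(a) $N$ has an unfolding.

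(b) $N$ has a separating naming.

(c) $\mathit{ev}$ is separating.

In that case $N$ has an unfolding whose transitions are the $\mathit{ev}$-classes.

*Proof.* (a) ⇒ (b). Name $(\sigma,t)$ by the last transition in the lift of $\sigma t$. By Lemma 1, the lifts of equivalent sequences reach the same marking, which gives (N1). Property (N2) follows from (U1), and separation from (U2).

(b) ⇒ (c). Every naming factors through $\mathit{ev}$.

(c) ⇒ (a). Take one component for each $\mathit{ev}$-class, consisting of a single edge. States are then finite sets of classes. Let $\mathcal K$ consist of the cells
$$\big(\mathit{ev}(\sigma),\ \{\mathit{ev}(\sigma,t)\mid t\in G\}\big),$$
where $\sigma$ is a firing sequence and the set $G$ is empty or a step after $\sigma$. By (N2), $\mathcal K$ is closed under faces. Let $U$ be the net given by Lemma 4. It is an occurrence net. Label the class $\mathit{ev}(\sigma,t)$ by $t$.

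If $\mathit{ev}(\rho)=\mathit{ev}(\sigma)$, then $\rho\equiv\sigma$ by (c). So $\rho$ and $\sigma$ enable the same steps, with the same names by (N1). The steps of $U$ at the state $\mathit{ev}(\sigma)$ thus correspond exactly to the steps after $\sigma$ that are sets. By induction on $\alpha$ we obtain (U1) and $\|\alpha\|=\mathit{ev}(\ell(\alpha))$. Now (U2) follows from (c). ∎

## 7 Having an unfolding is undecidable

Two occurrences may be identified through a long chain of applications of (N2), used in both directions. We let such a chain simulate a counter machine [Min67].

### 7.1 Counter machines on a grid

A *machine* $\mathcal M$ has $k$ counters, a finite set $Q$ of control states and a finite set $R$ of rules. A rule leads from one control state to another and acts on one counter. It either increments the counter, or decrements it provided it is positive, or checks that it is zero. At most one rule applies to each configuration $(q,n)\in Q\times\mathbb N^k$. We fix two distinct control states $q_0$ and $q_1$.

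The *grid* is the product of the following components.

- For each counter, the graph $0\to\mathit{odd}\rightleftarrows\mathit{even}$, with initial vertex $0$.
- For each $y\in Y=Q\cup R\cup R'\cup\{b\}$, a single edge $y$. Here $R'=\{r'\mid r\in R\}$ is a copy of $R$, and $b$ is a new symbol.

Its edges are called *grid moves*. A path from the initial state leads to a *position* $(n,X)$, where $n\in\mathbb N^k$ counts the moves in the counter components and $X\subseteq Y$ collects the other moves. The state at this position records $X$ and, for each $j$, whether $n_j$ is zero, odd, or even and positive. Put $o=(0,\emptyset)$ and $o_b=(0,\{b\})$.

We define an undirected graph $\Gamma$ on positions. The configuration $(q,n)$ is represented by the position $(2n,\{q\})$. If a rule $r$ leads from $(q,n)$ to $(q',n+\delta)$, then $\Gamma$ contains the path through
$$(2n,\{q\}),\ (2n,\{q,r\}),\ (2n,\{r\}),\ (2n+\delta,\{r\}),\ (2n+\delta,\{r,r'\}),$$
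$$(2n+\delta,\{r'\}),\ (2n+2\delta,\{r'\}),\ (2n+2\delta,\{r',q'\}),\ (2n+2\delta,\{q'\}).$$
Repeated vertices are merged when $\delta=0$. In addition, $\Gamma$ contains the edge from $o$ to $(0,\{q_0\})$ and the path through $o_b$, $(0,\{b,q_1\})$, $(0,\{q_1\})$.

Each edge of $\Gamma$, read from its smaller end, is a grid move at a position. We call it a *$\Gamma$-move*. Let $K$ be the connected component of $o$ in $\Gamma$.

**Observation 1.**

(a) Whether a grid move is a $\Gamma$-move depends only on the state.

(b) Two configurations are connected in $\Gamma$ iff their runs meet.

(c) There is no infinite sequence of consecutive $\Gamma$-moves. The only non-empty sequence that starts at $o_b$ is the single move $q_1$.

For (a), the paths are described by parities and zero tests. For (b), each inner vertex of a path determines $r$ and $n$. So the paths subdivide the configuration graph, and the machine is deterministic. For (c), counter moves of $\Gamma$ occur only at $X=\{r\}$ or $X=\{r'\}$, where they form a matching. So two of them never follow each other, and each other move can be made only once.

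### 7.2 The net of a machine

Add to the grid three components, each a single edge, called $a$, $c$ and $f$. Let $\mathcal K$ consist of the following cells and their faces.

- **(K1)** While none of $a,c,f$ has occurred: $\{a\}$, any one or two grid moves, and $\{a,g\}$ for each $\Gamma$-move $g$.
- **(K2)** At position $o$, before $f$: the sets $\{a,c\}$ and $\{b,c\}$ if neither $a$ nor $c$ has occurred, $\{a,b\}$ if only $c$ has occurred, and $\{b,c\}$ if only $a$ has occurred.
- **(K3)** $\{f\}$, whenever $f$ has not occurred.

By Observation 1(a) this is well defined. Lemma 4 yields a finite bounded net $N_{\mathcal M}$, computable from $\mathcal M$.

The transition $f$ belongs to no larger step, and nothing can follow it. After $a$ and before $c$, the enabled grid moves are the $\Gamma$-moves, together with $b$ at position $o$. The transition $c$ is enabled only at $o$ and $o_b$, and it is followed only by $a$, $b$ or $f$. So the firing sequences without $f$ are of four types.

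- **Type I.** Words of grid moves. Two of them are equivalent if they lead to the same position.
- **Type II.** Words $\sigma a\gamma$, with $\sigma$ of type I and $\gamma$ a sequence of $\Gamma$-moves. Such a word is equivalent to $\sigma\gamma a$, so its final position determines its class.
- **Type III.** The words $ab$ and $abq_1$.
- **Type IV.** Words over $\{a,b,c\}$ without repetition that contain $c$. Here $ac\equiv ca$, $bc\equiv cb$, and $abc\equiv acb\equiv cab\equiv cba\equiv bca$. The remaining words are $c$ and $bac$.

Note that $ab\not\equiv ba$, since $b$ is not a $\Gamma$-move at $o$.

**Observation 2.** Let $\nu$ satisfy (N1) and (N2) on the occurrences not involving $f$.

(a) For $\sigma$ of type I, $\nu(\sigma,a)$ depends only on the connected component of $\Gamma$ in which $\sigma$ ends.

(b) If $\nu(\varepsilon,a)=\nu(b,a)$, then $\nu(ab)=\nu(ba)$.

Part (a) follows from (K1). Part (b) holds because (K2) gives
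$$\nu(\varepsilon,b)=\nu(c,b)=\nu(ca,b)=\nu(ac,b)=\nu(a,b).$$

**Lemma 5.** If $o_b\in K$, then $N_{\mathcal M}$ has no weak unfolding.

*Proof.* Suppose it has one. Let $\alpha,\beta$ be firing sequences of it without the label $f$. Each can be extended by a transition labelled $f$, and then terminates. If $\ell(\alpha)\equiv\ell(\beta)$, then (W2) gives $\|\alpha\|=\|\beta\|$.

Conversely, let $\|\alpha\|=\|\beta\|$. Then both reach the same marking and can be extended by the same transition labelled $f$. By (W2), $\ell(\alpha)f\equiv\ell(\beta)f$. As $f$ takes part in no transposition, $\ell(\alpha)\equiv\ell(\beta)$.

So all lifts of a firing sequence $\sigma$ without $f$ have the same branch $B(\sigma)$, and $B(\sigma)=B(\rho)$ iff $\sigma\equiv\rho$. Let $\nu(\sigma,t)$ be the unique element of $B(\sigma t)\setminus B(\sigma)$. Then (N1) is clear, and (N2) follows from $B(\sigma tu)=B(\sigma ut)$ by comparing labels.

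Since $o_b\in K$, Observation 2 gives $B(ab)=B(ba)$. This contradicts $ab\not\equiv ba$. ∎

**Lemma 6.** If $o_b\notin K$, then $N_{\mathcal M}$ has an unfolding. If moreover $K$ is finite, it has a finitary one.

*Proof.* For $t\ne a$, give the $j$-th occurrence of $t$ the name $(t,j)$. Give $a$ the name $a_0$ if it fires after $c$ or at a position in $K$, and the name $a_1$ otherwise.

This is a naming $\nu$. Names depend only on the multiset of earlier transitions, which gives (N1). For (N2), the steps of size two containing $a$ are $\{a,g\}$ with $g$ a $\Gamma$-move, $\{a,c\}$ at $o$, and $\{a,b\}$ after $c$. In each case the other transition leaves the name of $a$ unchanged.

Let $\sigma,\rho$ be firing sequences with $\nu(\sigma)=\nu(\rho)$. They contain the same transitions with the same multiplicities. After removing a final $f$, it suffices to compare the four types.

- If both are of type I, both of type II or both of type III, they are equivalent.
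- Suppose one is of type III and the other of type II. Both end at $o_b$ or at $(0,\{b,q_1\})$, and these positions lie outside $K$. So the first uses $a_0$ and the second $a_1$, which is impossible.
- In type IV, only $bac$ uses $a_1$. The other words with the same letters are equivalent.

By Observation 1(c), an infinite execution consists of grid moves only. If two such executions have the same names, each finite prefix of one ends at a position below that of a finite prefix of the other. So they have the same BD-process. Hence $\nu$ is separating, and Theorem 3 applies.

Now let $K$ be finite. Lengthen the path leading to the 2-cycle in each counter component, until the state determines whether the position lies in $K$. Replace the edge $a$ by two parallel edges $a_0$ and $a_1$. Allow the cells that project to $\mathcal K$ and use $a_0$ or $a_1$ as $\nu$ prescribes. These cells are closed under faces, by the check of (N2) above. So Lemma 4 gives a finite net $V$ whose steps correspond bijectively to those of $N_{\mathcal M}$.

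Apply Lemma 2 to $V$, with the singletons as arbiters. The result is a finitary occurrence net satisfying (U1) with respect to $N_{\mathcal M}$. The branch of the lift of $\sigma$ determines $\nu(\sigma)$. Together with Lemma 1, this gives (U2). ∎

Fix disjoint recursively enumerable sets $A_0,A_1\subseteq\mathbb N$ that no decidable set separates.

**Theorem 4.** No decidable class of finite bounded nets contains all those that have a finitary unfolding, and only nets that have a weak unfolding. In particular, it is undecidable whether a finite bounded net has a finitary unfolding, an unfolding, or a weak unfolding.

*Proof.* Given $x$, construct a machine that starts in $(q_0,0)$ and enumerates $A_0$ and $A_1$ in search of $x$. After each rule of the search it increments a separate clock counter. If it finds $x\in A_0$, it stops in a control state other than $q_1$. If it finds $x\in A_1$, it leaves the search for good, clears all counters and stops in $(q_1,0)$. No rule leaves $q_1$.

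If $x\in A_1$, then $o_b\in K$. By Lemma 5 there is no weak unfolding.

If $x\in A_0$, the configurations connected to $(q_0,0)$ are those whose run ends in the same final configuration. Going backwards from there, the clock decreases at every second step and never increases. Each configuration has finitely many predecessors, so $K$ is finite by König's lemma. It does not contain $o_b$. By Lemma 6 there is a finitary unfolding.

A decidable class as in the statement would thus separate $A_0$ from $A_1$. ∎

Even when an unfolding exists, it may be impossible to construct. Call an unfolding *effective* if one can decide whether two given occurrences lift to the same transition. For a finite net with an arbitration, the unfolding of Section 4 is effective.

**Theorem 5.** Some finite bounded net has an unfolding, but no effective one.

*Proof.* Choose a machine in which no rule leaves $q_0$ or $q_1$, with a further control state $q_2$ that behaves as follows. From $(q_2,(x,0,\dots,0))$ the machine reaches $(q_0,0)$ if $x\in A_0$, and $(q_1,0)$ if $x\in A_1$. By Observation 1(b), $o_b\notin K$. So $N_{\mathcal M}$ has an unfolding.

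Take any unfolding, and let $\nu$ be the separating naming it induces, as in the proof of Theorem 3. By Observation 2(b), $\nu(\varepsilon,a)\ne\nu(b,a)$.

Let $\sigma_x$ be a word of grid moves leading to the position of $(q_2,(x,0,\dots,0))$. By Observation 2(a), $\nu(\sigma_x,a)$ equals $\nu(\varepsilon,a)$ for $x\in A_0$, and $\nu(b,a)$ for $x\in A_1$. If the unfolding were effective, comparing $\nu(\sigma_x,a)$ with $\nu(\varepsilon,a)$ would separate $A_0$ from $A_1$. ∎

## 8 Every net has an unfolding with silent transitions

An unfolding of $N_1$ would have to remember the order of $a$ and $b$, and then forget it when $c$ occurs. A set of events cannot forget. It can, however, reach the same effect by adding a record of the other order as well. This needs transitions that do not stand for transitions of $N$.

We now allow $\ell$ to be partial. Unlabelled transitions are *silent*, and $\ell(\alpha)$ omits them.

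**Definition 8.** $(U,\ell)$ is an *unfolding with silent transitions* of $N$ if $U$ is an occurrence net and:

- **(S1)** For each firing sequence $\alpha$, the word $\ell(\alpha)$ is a firing sequence of $N$. The labelled part of any step after $\alpha$ is empty or projects to a step after $\ell(\alpha)$. No infinite sequence of silent transitions can follow $\alpha$. If no silent transition is enabled after $\alpha$, the bijection required in (U1) holds at $\alpha$.
- **(S2)** For each BD-process $P$, there is a largest set $X(P)$ among the branches $\|\alpha\|$ with $BD(\ell(\alpha))=P$. Moreover, $X(P)\subseteq X(P')$ iff $P\subseteq P'$.

By (S1), silent transitions neither resolve a choice of $N$ nor diverge. By (S2), the maximal branches are exactly the sets $X(P)$ with $P$ maximal, one for each such $P$.

**Theorem 6.** Every net $N$ has an unfolding with silent transitions. If $N$ is finite, this unfolding is finitary and can be generated by an algorithm.

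*Proof.* We split each firing into a labelled start and a silent release of its output tokens. Between two releases, the class of the sequence released so far must be recorded.

For $d\in\mathcal D$, let $|d|$ be its length and $d(t)$ its number of $t$'s. Call $[\sigma]$ a *lower neighbour* of $[\sigma t]$, and $[\sigma t]$ an *upper neighbour* of $[\sigma]$. Let $L_d$ be the number of lower neighbours of $d$, which is finite. Put $\bot=[\varepsilon]$.

The net $U$ has the places of $N$ and the further places named below. It has four kinds of transitions, for $t\in T$, $k,n\ge1$ and $d\in\mathcal D\setminus\{\bot\}$.

- The *start* $t_k$ has label $t$. It consumes ${}^\bullet t$ and a token from $\mathit{next}_{t,k}$. It puts a token on each of $\mathit{next}_{t,k+1}$ and $\mathit{wait}_{t,k}$.
- The silent *release* $\bar t_k$ consumes a token from each of $\mathit{wait}_{t,k}$ and $\mathit{go}$. It produces $t^\bullet$ and a token on $\mathit{count}_t$.
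- The silent *record* $r_d$ consumes and returns $L_d+1$ tokens on $s_d$, and $d(t)$ tokens on each $\mathit{count}_t$. It puts one token on $\mathit{done}_{|d|}$ and one on $s_{d'}$ for each upper neighbour $d'$. It puts $L_{d'}+1$ tokens on $s_{d'}$ for each lower neighbour $d'\neq\bot$.
- The silent transition $z_n$ consumes a token from $\mathit{done}_n$, and $L_d$ tokens from each $s_d$ with $|d|=n$. It puts a token on $\mathit{go}$.

Each $r_d$ and each $z_n$ also consumes the single token of a private preplace. Initially the places of $N$ carry $M_0$, and $\mathit{go}$ and each $\mathit{next}_{t,1}$ carry one token. The place $s_d$ carries $L_d$ tokens, plus one if $|d|=1$. Clearly $U$ is an occurrence net.

Say that $d$ is *recorded* if $r_d$ has fired or $d=\bot$. Counting the tokens on $s_d$ gives the following rule.

> **(R)** A record $r_d$ that has not fired is enabled iff two conditions hold. First, each $t$ has been released at least $d(t)$ times. Second, either an upper neighbour of $d$ is recorded, or a lower neighbour is recorded and $z_{|d|}$ has not fired.

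Only $z_{|d|}$ lowers the number of tokens on $s_d$. So a transition $z_n$ that has not fired is enabled iff some class of length $n$ is recorded.

*Invariants.* Let $\alpha$ be a firing sequence and $x=\ell(\alpha)$. Let $y$ be the sequence of transitions of $N$ released in $\alpha$, and $m$ its length. Let $G$ be the multiset of transitions started but not yet released. We claim:

1. $y$ is a firing sequence of $N$, say reaching $M$. The multiset $G$ is empty or a step at $M$, and the places of $N$ carry $M-{}^\bullet G$. Moreover $x$ is a firing sequence equivalent to $yG$, with $G$ listed in any order.
2. $z_n$ has fired for all $n<m$ and for no $n>m$. The place $\mathit{go}$ is marked iff $m=0$ or $z_m$ has fired.
3. Every recorded class $d$ satisfies $d\le[y]$.

For 1, a start of $t$ requires ${}^\bullet t\le M-{}^\bullet G$, so $G+\{t\}$ is a step at $M$. A release moves one member of this step to the end of $y$. All orderings of a step are equivalent.

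For 2, the transition $z_n$ needs a record of length $n$, so $n\le m$ by (R). Each release uses a token from $\mathit{go}$. So the $m$-th release must be preceded by all of $z_1,\dots,z_{m-1}$.

For 3, consider the moment at which $r_d$ fires. If an upper neighbour of $d$ is recorded, the claim is immediate. Otherwise $z_{|d|}$ has not fired, so $|d|\ge m$ by 2. By (R), $d$ then has the same transitions as $y$, with the same multiplicities. It also has a recorded lower neighbour $d^-$, and $d^-\le[y]$. Both $d$ and $[y]$ arise from $d^-$ by appending the one missing transition. Hence $d=[y]$.

*Branches.* For a BD-process $P$, let $X(P)$ consist of:

- all $t_k$ and $\bar t_k$ with $k\le d(t)$ for some $d\in P$;
- all $r_d$ and $z_{|d|}$ with $d\in P\setminus\{\bot\}$.

The invariants give $\|\alpha\|\subseteq X(BD(\ell(\alpha)))$ for every execution $\alpha$. This set is finite when $\ell(\alpha)$ is finite. So there are no infinite silent sequences.

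Suppose that no silent transition is enabled after $\alpha$, and that $m\geq1$. Some class of length $m-1$ is recorded, because $m=1$ or $z_{m-1}$ has fired. By 3 it is a lower neighbour of $[y]$. If $z_m$ had not fired, then $r_{[y]}$ or $z_m$ would be enabled. So $z_m$ has fired, and by 3 the record it needed is that of $[y]$. Descending through lower neighbours with (R), we see that every $d\le[y]$ is recorded.

Whether or not $m=0$, the place $\mathit{go}$ is now marked. So $G$ is empty, as otherwise a release would be enabled. Thus $x\equiv y$, the places of $N$ carry the marking after $x$, and $\|\alpha\|=X(BD(x))$. Together with invariant 1, this proves (S1).

Given an execution $\sigma$ of $N$, start its transitions in turn, and after each start fire silent transitions until none is enabled. The resulting branch is $X(BD(\sigma))$. Because of the records, $X(P)\subseteq X(P')$ iff $P\subseteq P'$. This proves (S2).

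If $N$ is finite, there are finitely many classes of each length, and they can be computed. So all presets and postsets are finite and computable. ∎

## 9 Conclusion

We have answered the question of [GGS21] for countable nets. On structural conflict nets, the class for which BD-processes were justified there, the collective token interpretation supports unfoldings and event structures with binary conflict. The same holds for all conflict-free nets. For arbitrary nets it does not, since a BD-process can carry information that no set of transition occurrences captures. No algorithm can tell when this happens. Silent transitions always suffice to supply the missing information.

We leave two questions open. The unfolding in Theorem 3 may have infinite presets, and we do not know whether every finite net that has an unfolding has a finitary one. Also, Theorem 4 uses nets with many synchronisations between their components. Having an unfolding may still be decidable for restricted classes, such as free-choice nets.
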